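\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}

\newcommand{\pd}{\mathbb{P}}
\newcommand{\half}{\tfrac12}
\newcommand{\frob}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\pfrac}[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand{\ds}{\delta_S}
\newcommand{\graybox}[1]{\par\vskip5pt\noindent\colorbox{gray!20}{\begin{minipage}{0.97\linewidth}#1\end{minipage}}\par\vskip5pt}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\qjsd}{QJSD}
\DeclareMathOperator{\qjrd}{QJRD}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Metric Property of Jensen-Shannon and Related Divergences on Positive Definite Matrices}
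\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Sra's theorem that a large class of Jensen divergences on positive definite matrices are squares of metrics. The class contains the Quantum Jensen-Shannon divergence and its Tsallis variants. Earlier proofs rest on the triangle inequality for the square root of the S-Divergence, which was obtained from a Hilbert space embedding of the scalar case and a rearrangement inequality for eigenvalues. We need neither. After a Cayley transform, that triangle inequality follows from $\log(1+x)\le x$ and Cauchy-Schwarz. We also recover the metric property of the Jensen-R\'enyi divergence by a computation with $2\times2$ matrices.
\end{abstract}

\section{Introduction}
This paper is about the triangle inequality for Jensen divergences on the set $\pd_d$ of $d\times d$ Hermitian positive definite matrices. These divergences serve to compare quantum states~\cite{lamberti,briet} and covariance matrices~\cite{cherian}. The best known of them comes from the von Neumann entropy $S(X)=-\trace(X\log X)$, and is called the \emph{Quantum Jensen-Shannon divergence}:
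\begin{equation}
  \qjsd(X,Y) := S\pfrac{X+Y}{2}-\half S(X)-\half S(Y).
\end{equation}

Lamberti et al.~\cite{lamberti} conjectured that $\qjsd^{1/2}$ is a metric; see also Bri\"et and Harremo\"es~\cite{briet}. Virosztek~\cite{virosztek} and Sra~\cite{sra} proved the conjecture in parallel, and Sra's main theorem covers a whole class of divergences. Both authors write the divergence as an integral of shifted S-Divergences. They then quote the theorem of~\cite{sdiv} that the S-Divergence is the square of a metric, and this is where the difficulty lies.

The proof in~\cite{sdiv} has three stages. It settles the scalar case using negative definite kernels and Schoenberg's theorem, and then extends it to diagonal matrices. Finally, it reaches noncommuting matrices through Fiedler's inequality~\cite{fiedler}
\[
  \det(X+Y)\ \ge\ \prod\nolimits_i\bigl(\lambda_i^\downarrow(X)+\lambda_i^\downarrow(Y)\bigr).
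\]
Zhang's recent extension to operator algebras~\cite{zhang} follows the same plan, with an explicit $L^2$ embedding for scalars and the Fack-Kosaki inequality in place of Fiedler's. We show that all three stages can be dropped.

\subsection{Summary}
\begin{itemize}
\item We prove the main theorem of~\cite{sra} from scratch (Theorem~\ref{thm:main}). The new step is a direct proof for the S-Divergence (Theorem~\ref{thm:sdiv}). It places the \emph{intermediate} point of the triangle at $I$, where the cross term in the law of cosines is a single log-determinant, and bounds that term in one line. The only matrix theory used is the spectral theorem and Schur's triangular form.
\item We deduce the Jensen-Shannon and Tsallis cases together, with no limit in the Tsallis parameter (Corollary~\ref{cor:tsallis}).
\item Section~\ref{sec:renyi} shortens the proof for the Jensen-R\'enyi divergence, and Appendix~\ref{app} adapts our argument to tracial $C^*$-algebras. Neither is needed for the main theorem.
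\end{itemize}

\noindent\textbf{Note:} The theorems below are known, and our contribution is their proof. Normalizing by a congruence is taken from~\cite{sdiv}, and integrating over shifts from~\cite{sra,virosztek}. The Cayley identity~\eqref{eq:cayley} is classical. Sra~\cite{hua} uses it in the opposite direction, to derive a metric on contractions from the S-Divergence theorem. The bound $|\det(I-AB)|\le\exp(\frob{A}\frob{B})$ is also standard (cf.~\cite{simon}), and we include its proof. For a rank-one analogue, Calabi's diastasis on hyperbolic space, Bachas et al.~\cite[\S5]{bachas} test the triangle inequality by means of $\log(1+x^2)\le|\log(1-x^2)|$. Our estimate may be read as a matrix form of that scalar comparison.

\section{Background}
For $f:(0,\infty)\to\mathbb{R}$, the \emph{Jensen divergence} generated by $f$ is
\begin{equation}
  \Delta_f(X,Y) := \trace\bigl[f\pfrac{X+Y}{2}-\half f(X)-\half f(Y)\bigr],\qquad X,Y\in\pd_d.
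\end{equation}
It is symmetric and vanishes when $X=Y$. It depends linearly on $f$, and is identically zero when $f$ is affine. The choice $f=\log$ gives the \emph{S-Divergence}
\begin{equation}
  \label{eq:sdiv}
  \ds^2(X,Y) := \log\det\pfrac{X+Y}{2}-\half\log\det X-\half\log\det Y.
\end{equation}
Since the determinant is multiplicative, for every $Z\in\pd_d$ we have
\begin{equation}
  \label{eq:cong}
  \ds^2(X,Y)=\ds^2\bigl(Z^{-1/2}XZ^{-1/2},\,Z^{-1/2}YZ^{-1/2}\bigr).
\end{equation}
The \emph{Tsallis} family is $\qjsd_\alpha:=\Delta_{s_\alpha}$, where
\[
  s_\alpha(x):=\frac{x^\alpha-x}{1-\alpha}\quad(\alpha\ne1),\qquad s_1(x):=-x\log x.
\]
In particular, $\qjsd_1=\qjsd$. We write $\frob{A}=(\trace A^*A)^{1/2}$ for the Frobenius norm.

\section{Metric Properties of Quantum Jensen Divergences}
We consider generators of the form
\begin{equation}
  \label{eq:rep}
  f(x)=a+bx+c\log x+\int_0^\infty\bigl[\log(t+x)-u(t)-v(t)x\bigr]\,d\mu(t).
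\end{equation}
Here $a,b\in\mathbb{R}$, $c\ge0$, $u$ and $v$ are real functions, $\mu$ is a nonnegative measure, and the integral converges for every $x>0$. The class in~\cite[Theorem~3.1]{sra} is the case $u=\log h$, $v=0$. We exclude only the trivial situation in which $c=0$ and $\mu=0$, for then $\Delta_f\equiv0$.

\graybox{\begin{theorem}[Sra~\cite{sra}]
  \label{thm:main}
  If $f$ has the form~\eqref{eq:rep}, with $c>0$ or $\mu\neq0$, then $\Delta_f^{1/2}$ is a metric on $\pd_d$.
\end{theorem}}

\noindent We first prove the case $f=\log$.

\graybox{\begin{theorem}[Sra~\cite{sdiv}]
  \label{thm:sdiv}
  The S-Divergence~\eqref{eq:sdiv} is the square of a metric $\ds$ on $\pd_d$.
\end{theorem}}

\begin{proof}
For $X,Y\in\pd_d$, the Cayley transforms
\[
  A=(I+X)^{-1}(I-X),\qquad B=(I-Y)(I+Y)^{-1}
\]
are Hermitian, with eigenvalues in $(-1,1)$. Since $(I+X)(I+Y)-(I-X)(I-Y)=2(X+Y)$,
\begin{equation}
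  \label{eq:cayley}
  \tfrac{I+X}{2}\,(I-AB)\,\tfrac{I+Y}{2}=\tfrac{X+Y}{2}.
\end{equation}
Taking determinants shows that $\det(I-AB)>0$, and gives the law of cosines
\begin{equation}
  \label{eq:cos}
  \ds^2(X,Y)=\ds^2(X,I)+\ds^2(Y,I)+\log\det(I-AB).
\end{equation}
Set $Y=X$ in~\eqref{eq:cos}, and apply $\log(1+x)\le x$ to the eigenvalues of $-A^2$. This yields
\begin{equation}
  \label{eq:lower}
  2\ds^2(X,I)=-\log\det(I-A^2)\ \ge\ \frob{A}^2.
\end{equation}
Thus $\ds^2(X,I)>0$ for $X\ne I$, and by~\eqref{eq:cong}, $\ds^2$ is positive on every pair of distinct matrices.

Now take an orthonormal basis $e_1,\dots,e_d$ in which $AB$ is triangular. Its diagonal entries are $\lambda_i=\langle Ae_i,Be_i\rangle$. Using $\log(1+x)\le x$ again, and then Cauchy-Schwarz twice, we get
\begin{equation}
  \label{eq:upper}
  \log\det(I-AB)=\sum_i\log|1-\lambda_i|\le\sum_i|\lambda_i|\le\sum_i\|Ae_i\|\,\|Be_i\|\le\frob{A}\frob{B}.
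\end{equation}
By~\eqref{eq:lower} for $X$ and for $Y$, the right side is at most $2\ds(X,I)\ds(Y,I)$. Hence~\eqref{eq:cos} gives
\[
  \ds(X,Y)\le\ds(X,I)+\ds(Y,I).
\]
By~\eqref{eq:cong}, the same inequality holds with any $Z\in\pd_d$ in place of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu$ be $\mu$ plus a point mass of size $c$ at $0$, so that $\nu\ne0$. The trace of $f(X)$ is a finite sum over eigenvalues, so it can be taken inside the integral~\eqref{eq:rep}. All terms affine in $x$ cancel from $\Delta_f$, leaving
\begin{equation}
  \label{eq:int}
  \Delta_f(X,Y)=\int_{[0,\infty)}\ds^2(tI+X,\,tI+Y)\,d\nu(t).
\end{equation}
By Theorem~\ref{thm:sdiv}, $\ds(tI+X,tI+Y)$ is a metric in $(X,Y)$ for each $t\ge 0$. So~\eqref{eq:int} is positive when $X\ne Y$, and Minkowski's inequality in $L^2(\nu)$ gives the triangle inequality for $\Delta_f^{1/2}$.
\end{proof}

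The conjecture of Lamberti et al.\ is the case $\alpha=1$ of the following consequence. (The value $\alpha=0$ is omitted because $s_0$ is affine.)

\graybox{\begin{cor}[\cite{sra,virosztek}]
  \label{cor:tsallis}
  For $\alpha\in(0,2]$, $\qjsd_\alpha^{1/2}$ is a metric on $\pd_d$.
\end{cor}}

\begin{proof}
We have $\qjsd_2(X,Y)=\frac14\frob{X-Y}^2$, so assume $0<\alpha<2$ and put
\[
  g(x)=\int_0^\infty\Bigl[\log\frac{t+x}{t+1}-\frac{x-1}{t+1}\Bigr]t^{\alpha-1}\,dt,
  \qquad
  \kappa=\int_0^\infty\frac{t^{\alpha-1}}{(1+t)^2}\,dt\in(0,\infty).
\]
The bracket and its first two $x$-derivatives are $O((1+t)^{-2})$, locally uniformly in $x>0$. Therefore
\[
  g''(x)=-\int_0^\infty\frac{t^{\alpha-1}}{(t+x)^2}\,dt=-\kappa x^{\alpha-2}.
\]
As $s_\alpha''(x)=-\alpha x^{\alpha-2}$, the function $s_\alpha-(\alpha/\kappa)g$ is affine. Thus $s_\alpha$ has the form~\eqref{eq:rep}, with $c=0$ and $d\mu=(\alpha/\kappa)t^{\alpha-1}dt$.
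\end{proof}

\begin{rmk}
The corollary extends to positive semidefinite matrices, and so to all quantum states. Indeed, $s_\alpha$ is continuous on $[0,\infty)$, so the triangle inequality passes to the limit. For $\alpha<2$ and $X\ne Y$, apply~\eqref{eq:int} to $X+\varepsilon I$ and $Y+\varepsilon I$. Letting $\varepsilon\downarrow0$, Fatou's lemma gives $\qjsd_\alpha(X,Y)\ge\int_0^\infty\ds^2(tI+X,tI+Y)\,d\mu(t)>0$.
\end{rmk}

\subsection{Two further cases}
The convex generators of~\cite[Theorem~3.7]{sra} are
\[
  \varphi(x)=a+bx-c\log x+\int_0^\infty\bigl(tx-\log(1+tx)\bigr)\,d\mu(t),\qquad c\ge0,
\]
and the divergence attached to them is $\Delta_{-\varphi}$. After the substitution $t\mapsto1/t$, the function $-\varphi$ has the form~\eqref{eq:rep} with $u(t)=\log t$ and $v(t)=1/t$. So Theorem~\ref{thm:main} covers every such $\varphi$ that is not affine.

The Jensen-Shannon divergence of the $\alpha$-Tsallis relative entropy, as computed in~\cite[\S4]{sra}, is
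\[
  \tfrac{\alpha}{1-\alpha}\trace\Bigl[X+Y-2\pfrac{X^\alpha+Y^\alpha}{2}^{1/\alpha}\Bigr]=2\qjsd_{1/\alpha}(X^\alpha,Y^\alpha).
\]
As observed there, Corollary~\ref{cor:tsallis} makes it the square of a metric for $\alpha\ge\half$, $\alpha\ne1$.

\section{Quantum Jensen-R\'enyi Divergence}
\label{sec:renyi}
For $\alpha\in(0,1)$, let $H_\alpha(X)=\frac1{1-\alpha}\log\trace X^\alpha$ be the R\'enyi entropy,\footnote{In~\cite{sra}, $\trace X^\alpha$ is divided by $\trace X$, and the proof works with matrices of unit trace, where the two definitions agree. With that division a restriction on the trace is necessary, since $H_\alpha(xI)=-\log x$ is then strictly convex.} and let
\[
  \qjrd_\alpha(X,Y):=H_\alpha\pfrac{X+Y}{2}-\half H_\alpha(X)-\half H_\alpha(Y).
\]
The treatment in~\cite[\S6]{sra} uses completely monotonic functions and conditionally negative definite matrices. We observe instead that, on any three points, $\qjrd_\alpha$ is a multiple of a $2\times2$ S-Divergence.

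\graybox{\begin{theorem}[Sra~\cite{sra}]
  For $\alpha\in(0,1)$, the function $\qjrd_\alpha$ is the square of a metric on $\pd_d$.
\end{theorem}}

\begin{proof}
Fix $X_1,X_2,X_3\in\pd_d$ and put $k_{ij}=\trace\bigl[(\tfrac{X_i+X_j}{2})^\alpha\bigr]>0$. Every three-point metric space embeds isometrically in the plane. By Corollary~\ref{cor:tsallis}, there are thus $p_1,p_2,p_3\in\mathbb{C}$ with
\[
  \tfrac14|p_i-p_j|^2=(1-\alpha)\qjsd_\alpha(X_i,X_j)=k_{ij}-\half(k_{ii}+k_{jj}).
\]
Define
\[
  N_i=\begin{bmatrix}1&p_i\\ \bar p_i&k_{ii}+|p_i|^2\end{bmatrix}\in\pd_2,
  \quad\text{so that}\quad
  \det\tfrac{N_i+N_j}{2}=\half(k_{ii}+k_{jj})+\tfrac14|p_i-p_j|^2=k_{ij}.
\]
Then $(1-\alpha)\qjrd_\alpha(X_i,X_j)=\ds^2(N_i,N_j)$. Moreover, $X_i\ne X_j$ implies $p_i\ne p_j$, and hence $N_i\neq N_j$. Theorem~\ref{thm:sdiv} now completes the proof.
\end{proof}

\section{Conclusions}
The metric property of all these divergences comes from the identity~\eqref{eq:cos} and the two elementary bounds~\eqref{eq:lower} and~\eqref{eq:upper}. The argument treats commuting and noncommuting matrices alike. It gives a sufficient condition only, so it does not settle the problem, raised in~\cite{sra}, of characterizing the Jensen divergences that are squares of metrics.

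\appendix
\section{Tracial $C^*$-algebras}
\label{app}
Only~\eqref{eq:upper} used a triangular form, and a small change removes it. This gives a short proof of Zhang's extension of Theorem~\ref{thm:sdiv}.

Let $\tau$ be a faithful tracial state on a unital $C^*$-algebra. For invertible $T$, let $L(T)=\half\tau(\log T^*T)$ be the logarithm of the Fuglede-Kadison determinant. We use one known fact, namely that $L(ST)=L(S)+L(T)$ for invertible $S$ and $T$ (see~\cite{fk,dixmier}, applied in the GNS representation of $\tau$).

\begin{theorem}[Zhang~\cite{zhang}]
  On the positive invertible elements, $\delta_\tau^2(X,Y):=L\pfrac{X+Y}{2}-\half L(X)-\half L(Y)$ is the square of a metric.
\end{theorem}

\begin{proof}
Define $A$ and $B$ as before. By multiplicativity, \eqref{eq:cong} and~\eqref{eq:cos} hold with $L$ in place of $\log\det$. Since $-\log(1-x)\ge x+\half x^2$ on $[0,1)$, we can sharpen~\eqref{eq:lower} to
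\[
  4\delta_\tau^2(X,I)=-2\tau\bigl(\log(I-A^2)\bigr)\ge\tau(2A^2+A^4).
\]
As $\tau$ is faithful, $\delta_\tau^2$ is positive on distinct elements. For $T=I-AB$, the inequality $\log x\le x-1$ and Cauchy-Schwarz give
\[
  2L(T)\le\tau(T^*T-I)=-2\tau(AB)+\tau(A^2B^2)\le\sqrt{\tau(2A^2+A^4)}\,\sqrt{\tau(2B^2+B^4)}.
\]
Hence $L(I-AB)\le2\delta_\tau(X,I)\delta_\tau(Y,I)$, and the triangle inequality follows from~\eqref{eq:cos} and~\eqref{eq:cong}.
\end{proof}

\end{document}
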